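\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath,times,hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}

\begin{document}

\title{Non-convergence of double ergodic averages by changes of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austin proved that every ergodic Gaussian system $S$, with normalized generating observable $f$, has an isomorphic copy $T$ for which the averages
\[\frac{1}{n}\sum_{i=0}^{n-1} \int f(S^ix)f(T^ix)\ d\mu(x) \qquad (n\ge 1)\]
oscillate between $-1$ and $1$. We give a shorter proof. Write the space in independent Gaussian coordinates, and conjugate $S$ by changing some of their signs. The mean ergodic theorem shows that finitely many changes have no effect in the limit, and Baire's theorem then shows that a generic choice of signs works.
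\end{abstract}

\maketitle

Throughout this note, $(X,\B,\mu)$ is a standard probability space, transformations of it are invertible and preserve $\mu$, and null sets are ignored. Two transformations $S$ and $T$ and two bounded measurable functions $f$ and $g$ give rise to the double ergodic averages
\begin{equation}\label{eq:aves}
\frac{1}{n}\sum_{i=0}^{n-1} f(S^ix)g(T^ix) \qquad (x \in X,\ n\ge 1).
\end{equation}
Conze and Lesigne proved their convergence in $L^2$ when $ST=TS$~\cite{ConLes84}. Without that assumption even their integrals can diverge, as a Bernoulli example of Furstenberg shows~\cite[p40]{Fur81}. Frantzikinakis and Host asked whether divergence is still possible at entropy zero~\cite{FraHos23}.

Several constructions show that it is. Huang, Shao and Ye~\cite{HuaShaYe24} obtain examples by adapting their earlier work on polynomial averages. Ryzhikov~\cite{Ryz24} uses Poisson and Gaussian suspensions over two-point extensions of certain rank-one transformations of an infinite measure space. In those papers the systems are built for the purpose. Austin~\cite{Aus24} proves that any ergodic Gaussian system can serve as $S$, and that the oscillation can be as large as the Cauchy--Schwarz inequality allows. His theorem is the subject of this note.

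Recall that $(X,\B,\mu,S)$ is a \emph{Gaussian system} with \emph{generator} $f$ if $(f\circ S^n)_{n\in\bbZ}$ is a real centred Gaussian process of variance $1$ which generates $\B$. A transformation $S$ is \emph{rigid} if there are times $n_m\to\infty$ such that $g\circ S^{n_m}\to g$ in norm for all $g\in L^2(\mu)$.

\begin{thm}[Austin]
For every ergodic Gaussian system $(X,\B,\mu,S)$ with generator $f$, there is a transformation $T$ of $(X,\B,\mu)$ which is isomorphic to $S$ and has these properties:
\begin{itemize}
\item[i.] $(f\circ T^n)_n$ generates $\B$ and has the same Gaussian law as $(f\circ S^n)_n$;
\item[ii.] the sequence
\begin{equation}\label{eq:ints}
\frac{1}{n}\sum_{i=0}^{n-1}\int f(S^ix)f(T^ix)\ d\mu(x) \qquad (n\ge 1)
\end{equation}
has upper limit $1$ and lower limit $-1$.
\end{itemize}
For a suitable choice of $S$, both transformations are rigid and have entropy zero.
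\end{thm}

The original proof uses the weak mixing of ergodic Gaussian systems to select a sequence of times recursively. It splits the orbit of $f$ along a corresponding chain of subspaces, reflects alternate layers of that chain, and estimates the resulting errors. Finally it passes from operators to transformations through the Gaussian (Fock space) construction.

We keep Austin's idea of conjugating $S$ by a reflection that fixes $f$. The simplification is that \emph{the reflection need not be adapted to the orbit}. In an arbitrary orthonormal basis beginning with $f$, a diagonal reflection is just a change of signs of independent coordinates, and it turns~\eqref{eq:ints} into an exact weighted mean of those signs. So there are no times or subspaces to choose and no errors to estimate. The one fact needed about the weights comes directly from ergodicity.

\begin{rmk}
The ingredients have precedents. Ryzhikov~\cite[proof of Theorem 5]{Ryz19} showed that finite-rank perturbations of the identity are negligible on average along the orbits of a weakly mixing Gaussian system, and combined this with their density in the orthogonal group to study homoclinic groups. The fourth-moment identity in Step 1 below is classical. The next proposition is a form of Steinhaus' theorem that no regular summation matrix sums all sequences of zeros and ones~\cite{Ste11}, and proving such results by category is a known device: see~\cite{Con85}. We include the proof.
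\end{rmk}

\begin{prop}
Let $p_{n,j}$, for $n\ge 1$ and $j\ge 0$, be non-negative numbers such that
\begin{equation}\label{eq:weights}
\sum_j p_{n,j} = 1 \quad \hbox{for each } n, \qquad \lim_{n\to\infty}p_{n,j} = 0 \quad \hbox{for each } j.
\end{equation}
Then there is a sequence of signs $\eps = (\eps_j)_{j\ge 0}$, with $\eps_0 = 1$, for which the means
\[A_n(\eps) := \sum_j \eps_jp_{n,j} \qquad (n\ge 1)\]
have upper limit $1$ and lower limit $-1$.
\end{prop}

\begin{proof}
Each $A_n$ is a continuous odd function from the compact metrizable space of all sign sequences to $[-1,1]$. By~\eqref{eq:weights}, $A_n(\eps)\to 1$ whenever $\eps$ has only finitely many minus signs. Such sequences are dense, so each of the open sets
\[G_k := \{\eps:\ A_n(\eps) > 1-1/k \ \hbox{ for some } n\ge k\} \qquad (k\ge 1)\]
is dense. By Baire's theorem, some $\eps$ belongs to every $G_k$ and every $-G_k$. Both $\eps$ and $-\eps$ then have the required upper and lower limits, and one of them begins with $1$.
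\end{proof}

\begin{proof}[Proof of the theorem]
Put $f_i := f\circ S^i$. Let $e_0 = f$, $e_1$, $e_2$, \dots\ be any orthonormal basis, starting with $f$, for the closed real span of $\{f_i: i\in\bbZ\}$ in $L^2(\mu)$. The elements of this span are jointly Gaussian and centred, so orthogonal ones are independent. Write
\[f_i = \sum_j c_{i,j}e_j \qquad \hbox{and} \qquad p_{n,j} := \frac{1}{n}\sum_{i=0}^{n-1}c_{i,j}^2.\]

\vspace{7pt}

\emph{Step 1.}\quad We check~\eqref{eq:weights}. The first condition holds because $\|f_i\|_2 = 1$. Next, $f_i - c_{i,j}e_j$ is centred, is independent of $e_j$, and has variance $1-c_{i,j}^2$. Since $\int e_j^4\,d\mu = 3$, this gives
\[\int f_i^2e_j^2\ d\mu = 3c_{i,j}^2 + (1-c_{i,j}^2) = 1+2c_{i,j}^2.\]
Average over $i$ and apply the mean ergodic theorem to $f^2\in L^2(\mu)$:
\[1+2p_{n,j} = \int \Big(\frac{1}{n}\sum_{i=0}^{n-1}f^2\circ S^i\Big)e_j^2\ d\mu \ \longrightarrow\ \int f^2\,d\mu\int e_j^2\,d\mu = 1.\]
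This is the second condition. The two together force the basis to be infinite. Let $\eps$ be given by the proposition.

\vspace{7pt}

\emph{Step 2.}\quad The $e_j$ are independent standard normal variables that generate $\B$, so the map $x\mapsto (e_j(x))_j$ identifies $(X,\B,\mu)$ with a countable product of standard Gaussian lines. Multiplying the $j$th coordinate by $\eps_j$, for every $j$, defines a measure-preserving involution $R$. Set $T := RSR$, which is isomorphic to $S$. Since $\eps_0 = 1$, we have $f\circ R = f$, and hence
\[f\circ T^i = f_i\circ R = \sum_j \eps_jc_{i,j}e_j \qquad (i\in\bbZ).\]
The first equality proves (i), because $R$ is invertible and preserves $\mu$. The second shows that the $n$th term of~\eqref{eq:ints} equals
\[\frac{1}{n}\sum_{i=0}^{n-1}\sum_j \eps_jc_{i,j}^2 = A_n(\eps),\]
which proves (ii).

\vspace{7pt}

\emph{Step 3.}\quad For the last assertion we only need one rigid ergodic Gaussian system, and we recall a standard example. For any atomless symmetric probability measure $\s$ on $\bbR/\bbZ$, the Gaussian system with covariances $\int f_nf\,d\mu = \int\cos(2\pi nt)\,d\s(t)$ exists and is ergodic~\cite[Section 8.2 and Theorem 14.2.1]{CFS}. Let $\s$ be the law modulo $1$ of
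\[t = \sum_{k\ge 1}\pm\frac{1}{k!},\]
where the signs are fair and independent. Since $\sum_{k>m}1/k! < 1/(m\cdot m!)$, different signs give different real sums, so $\s$ is atomless. The same inequality puts $m!\,t$ within $1/m$ of an integer, so
\[\|f_i\circ S^{m!} - f_i\|_2^2 = 2 - 2\int\cos(2\pi m!\,t)\,d\s(t) \to 0 \qquad \hbox{as } m\to\infty.\]
Hence $g\circ S^{m!}\to g$ in $L^2(\mu)$ when $g$ is a bounded continuous function of finitely many $f_i$, and then for all $g\in L^2(\mu)$ by density. Thus $S$ is rigid. Its entropy is zero, because every finite partition $\P$ satisfies
\[h_\mu(S,\P) = H_\mu\Big(\P\ \Big|\ \bigvee_{i\ge 1}S^{-i}\P\Big) \le H_\mu(\P\,|\,S^{-m!}\P) \to 0.\]
Both properties pass to the isomorphic transformation $T$.
\end{proof}

\begin{rmk}
The bounded function $g := \operatorname{sign} f$ also satisfies (ii). Indeed, if $\rho_i$ is the correlation of the Gaussian pair $f\circ S^i$, $f\circ T^i$, then Sheppard's classical formula gives
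\[\int g(S^ix)g(T^ix)\ d\mu(x) = \frac{2}{\pi}\arcsin\rho_i.\]
Along any sequence of $n$ for which the average of $\rho_0,\dots,\rho_{n-1}\in[-1,1]$ tends to $\pm 1$, all but a vanishing proportion of these numbers are close to $\pm 1$. So the averages of the right-hand side tend to $\pm 1$ as well.
\end{rmk}

\begin{rmk}
Austin's reflection is a change of signs in a basis adapted to his chain of subspaces. The proof above shows that in every basis with $e_0 = f$, the successful sequences are residual among those with $\eps_0 = 1$. In contrast, for a generic pair $(S,T)$ of unrestricted transformations, the averages~\eqref{eq:aves} converge in $L^2$~\cite[Theorem 1.2]{Ryz24b}.
\end{rmk}

\end{document}
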